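\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\def\CC{{\mathbf C}}
\def\RR{{\mathbf R}}
\def\NN{{\mathbf N}}
\def\PP{{\mathbf P}}
\def\AAA{{\mathbf A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cY{\mathcal{Y}}
\def\cHT{\mathcal{HT}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frm{\mathfrak{m}}
\def\frq{\mathfrak{q}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Fitt}{Fitt}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}

\begin{document}

\title{Ascending chains of weighted log canonical thresholds}
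\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a plurisubharmonic germ $\psi$ at the origin of $\CC^n$, let
$\cT_n(\psi)$ be the set of log canonical thresholds of ideals, computed
with respect to the measure $e^{2\psi}dV$. We show that $\cT_n(\psi)$
satisfies the ascending chain condition if the generic Lelong number of
$\psi$ vanishes along every curve through the origin. For
$\psi=t\log|x|$, this proves the ACC Conjecture for weighted log canonical
thresholds in all dimensions. Our hypothesis is equivalent to the chain
condition for all positive multiples of $\psi$. Moreover, whenever the
chain condition fails, the thresholds are dense in an interval. These
results rest on an $\frm$-adic semicontinuity theorem in which the order
of approximation is independent of the weight.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cO$ be the ring of germs of holomorphic functions at $0\in\CC^n$,
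with $n\geq 2$, and let $\frm$ be its maximal ideal. For an ideal
$\fra=(f_1,\ldots,f_s)$ we write $|\fra|=\sum_i|f_i|$. By a \emph{weight}
we mean a germ at $0$ of a plurisubharmonic function
$\psi\not\equiv-\infty$. The \emph{weighted log canonical threshold} of a
nonzero ideal $\fra\subseteq\frm$ is
$$
\lct_\psi(\fra):=\sup\{c\geq 0\mid e^{2\psi}|\fra|^{-2c}
\text{ is integrable near }0\}.
$$
We fix the weight and study the sets
$$
\cT_n(\psi):=\{\lct_\psi(\fra)\mid 0\neq\fra\subseteq\frm\},\qquad
\cHT_n(\psi):=\{\lct_\psi(f)\mid 0\neq f\in\frm\}.
$$
For $\psi=0$ one gets the usual log canonical thresholds, and we put
$\cT_n=\cT_n(0)$ (also for $n=1$). For $\psi=\log|g|$, the number
$\lct_\psi(\fra)$ is the jumping number at which $g$ leaves the multiplier
ideals of $\fra$ (see \cite{ELSV} and \cite{Hiep}).

The set $\cT_n$ satisfies the ascending chain condition (ACC), that is, it
contains no strictly increasing sequence. This was conjectured by Shokurov
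and proved by de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}, following
\cite{dFM} and \cite{Kollar}. Hacon, McKernan and Xu \cite{HMX} proved the
version for all log canonical pairs. The work of Hiep and his
collaborators on weighted thresholds raised the question of which measures
can replace $dV$ in this statement. The basic case is the following.

\begin{conjecture}\label{conj}
For every $n$ and every real $t\geq 0$, the set $\cHT_n(t\log|x|)$
satisfies the ACC.
\end{conjecture}

To our knowledge, for $t>0$ this has been established only in dimension
two (see \cite{HLT}). The results of \cite{dFEM} and \cite{HMX} do not
apply, because the weight plays the role of a boundary with negative
coefficients. In particular, the pair $(\CC^n,\fra^c)$ is usually not log
canonical for $c=\lct_\psi(\fra)$.

\bigskip

We prove the conjecture for a much larger class of weights. Say that
$\psi$ is \emph{weakly isolated} if its generic Lelong number along every
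irreducible germ of curve at $0$ is zero.

\begin{theorem}\label{thm_acc}
If $\psi$ is weakly isolated, then $\cT_n(\psi)$ satisfies the ACC.
\end{theorem}

\begin{corollary}
The sets $\cT_n(\psi)$ and $\cHT_n(\psi)$ satisfy the ACC for every weight
$\psi$ that is locally bounded outside the origin. In particular,
Conjecture~\ref{conj} holds.
\end{corollary}

For weights with isolated analytic singularities we also determine the
accumulation points. They do not depend on the weight.

\begin{theorem}\label{thm_accum}
Let $\psi=t\log|\frq|$, where $t\geq 0$ and $\frq$ is $\frm$-primary. Then
the set of accumulation points of $\cT_n(\psi)$ is $\cT_{n-1}\cup\{0\}$,
and $\cT_n(\psi)\cup\{0\}$ is closed in $\RR$.
\end{theorem}

The next result describes what happens for the remaining weights.

\begin{theorem}\label{thm_dich}
Let $\psi$ be an arbitrary weight.
\begin{enumerate}
\item[i)] Either $\cT_n(\psi)$ satisfies the ACC, or $\cHT_n(\psi)$ is
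dense in some nonempty open interval.
\item[ii)] Suppose that $\psi$ has positive generic Lelong number along an
irreducible germ of curve $C$. Then the second alternative holds for
$t\psi$ when $t\gg 0$, and for every $t>0$ if $C$ is smooth.
\end{enumerate}
\end{theorem}

\begin{corollary}
A weight $\psi$ is weakly isolated if and only if $\cHT_n(t\psi)$
satisfies the ACC for every $t>0$.
\end{corollary}

All these statements depend on a semicontinuity theorem. Let
$$
\lct^*(\fra):=\liminf_{x\to 0,\ x\neq 0}\lct_x(\fra)\in(0,\infty]
$$
be the usual log canonical threshold of $\fra$ on a small punctured
neighborhood of the origin. We say that $\fra$ has \emph{complexity}
$\leq M$ if, on some log resolution of $\fra\cdot\frm$, every component of
the normal crossing divisor has log discrepancy $\leq M$ and has
coefficient $\leq M$ in the pull-backs of $\fra$ and of $\frm$.

\begin{theorem}\label{thm_semi}
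Let $\fra$ have complexity $\leq M$, and let $N\geq nM^2$. If
$\frb+\frm^N=\fra+\frm^N$, then for every weight $\psi$ we have
$$
\lct_\psi(\frb)\geq\min\{\lct_\psi(\fra),\lct^*(\fra)\}.
$$
\end{theorem}

The term $\lct^*(\fra)$ cannot be dropped: take $\psi=\log|x_1|$,
$\fra=(x_1)$ and $\frb=(x_1+x_2^N)$. This is a variant of an example of
Hiep \cite[Remark~1.3]{Hiep}, and the same phenomenon produces the
intervals in Theorem~\ref{thm_dich}. For $\psi=0$, semicontinuity in the
$\frm$-adic topology goes back to \cite{Kollar} and \cite{dFEM}.

We deduce Theorem~\ref{thm_semi} from the summation formula for multiplier
ideals, due to Musta\c{t}\u{a} \cite{Mus} and sharpened by Takagi
\cite{Takagi} and by Jow and Miller \cite{JM}. One application of this
formula compares $\frb$ with $\frb+\frm^N$, at the familiar cost of an
error of order $1/N$ in the exponent. We remove the error by iterating the
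formula. This is possible once the multiplier ideals of two consecutive
truncations agree, and we arrange such an agreement by replacing $\psi$
with a weight that varies slowly. To pass to sequences of ideals, we use
the ultrafilter construction of de Fernex and Musta\c{t}\u{a} \cite{dFM}.
It gives a formal ideal over a large field, on which $\psi$ has no direct
meaning. We return to $\CC$ by applying Artin approximation to a log
resolution of this ideal.

In \S 2 we express weighted thresholds in terms of divisors.
Theorem~\ref{thm_semi} is proved in \S 3, and Theorems~\ref{thm_acc} and
\ref{thm_accum} in \S 4. The last section deals with weights that need not
be weakly isolated, and contains the proof of Theorem~\ref{thm_dich}.

\section{Thresholds with plurisubharmonic weights}

We denote by $\nu(\phi,x)$ the Lelong number of a plurisubharmonic
function $\phi$ at a point $x$ of an $n$-dimensional manifold. The
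multiplier ideal $\cJ(\phi)$ is the coherent ideal of those $g$ for which
$|g|^2e^{-2\phi}$ is locally integrable. We need three classical facts,
all of which can be found in \cite{Dem}.
\begin{enumerate}
\item[1)] (Siu) The sets $\{x\mid\nu(\phi,x)\geq\epsilon\}$ are analytic.
Hence on an irreducible analytic set $Z$, the function $\nu(\phi,\cdot)$
equals its minimum $\nu(\phi,Z)$, the \emph{generic Lelong number},
outside countably many proper analytic subsets. If $Z$ is a coordinate
hyperplane $(y=0)$, then $\phi-\nu(\phi,Z)\log|y|$ extends to a
plurisubharmonic function.
\item[2)] (Skoda) The function $e^{-2\phi}$ is integrable near $x$ if
$\nu(\phi,x)<1$, and it is not if $\nu(\phi,x)\geq n$.
\item[3)] (Demailly) For a weight $\psi$ and a positive integer $p$, let
$\frq_p\subseteq\cO$ be the stalk at $0$ of $\cJ(p\psi)$. Then
$\psi\leq\frac1p\log|\frq_p|+O(1)$ near $0$.
\end{enumerate}
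We keep the notation $\frq_p$ throughout. By 1) and 2), if $\psi$ is
weakly isolated, then each $\frq_p$ contains a power of $\frm$.

Let $\pi\colon Y\to(\CC^n,0)$ be a proper modification, with $Y$ smooth.
We regard $Y$ and its divisors as germs along the compact set
$\pi^{-1}(0)$. For a prime divisor $E$ on $Y$ we put
$$
A(E)=1+\ord_E(\Jac\pi)\quad\text{and}\quad
\nu_E(\psi)=\nu(\psi\circ\pi,E).
$$
We call $E$ \emph{vertical} if $\pi(E)=\{0\}$, and \emph{horizontal}
otherwise. For every $E$ and $p$ we have
\begin{equation}\label{eq_approx}
p\,\nu_E(\psi)-A(E)\leq\ord_E(\frq_p)\leq p\,\nu_E(\psi).
\end{equation}
The second inequality follows from 3). For the first one, let
$g\in\frq_p$ be nonzero, and let $y$ be an equation of $E$ at a general
point. By 1), the function
$|y|^{2(\ord_E(g)-p\nu_E(\psi)+A(E)-1)}$ is integrable near that point.

A \emph{log resolution} of $\fra\cdot\frm$ is a map $\pi$ as above such
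that $\fra\cO_Y$ and $\frm\cO_Y$ are invertible, and their divisors,
together with that of $\Jac\pi$, are supported on a simple normal crossing
divisor. We refer to the components of the latter as the \emph{components
of} $\pi$. The fiber $\pi^{-1}(0)$ is the union of the vertical
components. These have $A(E)\geq 2$, so any bound $M$ on the complexity is
at least $2$. The usual formula for the log canonical threshold gives
$$
\lct^*(\fra)=\min_{H}\frac{A(H)}{\ord_H(\fra)},
$$
where $H$ runs over the horizontal components. The weighted version is
equally standard (compare \cite{BFJ}), and we include the argument.

\begin{proposition}\label{prop_formula}
For every prime divisor $E$ on a smooth modification we have
$$
\lct_\psi(\fra)\leq r_E(\psi,\fra):=\frac{A(E)+\nu_E(\psi)}{\ord_E(\fra)}.
$$
Equality holds for some component of any given log resolution of
$\fra\cdot\frm$.
\end{proposition}

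\begin{proof}
Suppose that $e^{2\psi}|\fra|^{-2c}$ is integrable on a neighborhood $U$
of $0$. At a very general point of $E\cap\pi^{-1}(U)$ we can write
$\psi\circ\pi=\nu_E(\psi)\log|y|+\phi$, where $y$ is an equation of $E$ and
$\phi$ is plurisubharmonic, with Lelong number zero at that point. Then
$e^{2\phi}|y|^{-2\beta}$ is integrable there, for
$\beta=c\ord_E(\fra)-\nu_E(\psi)-A(E)+1$. By 2), every power of
$e^{-\phi}$ is integrable near the point. H\"older's inequality now shows
that $|y|^{-2\beta\theta}$ is integrable for all $0<\theta<1$. Thus
$\beta\leq 1$, that is, $c\leq r_E(\psi,\fra)$.

Conversely, at a point of $\pi^{-1}(0)$ on a log resolution, 1) gives
$\psi\circ\pi\leq\sum_E\nu_E(\psi)\log|y_E|+O(1)$. The sum is over the
components $E=(y_E=0)$ through that point. Hence
$e^{2\psi}|\fra|^{-2c}$ is integrable if $c<r_E(\psi,\fra)$ for all
components $E$.
\end{proof}

We record two consequences. First, taking for $E$ the exceptional divisor
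of the blow-up of the origin, we get a constant $b_\psi$ such that
\begin{equation}\label{eq_bound}
\lct_\psi(\fra)\leq b_\psi/\ord_0(\fra)\quad\text{for all }\fra.
\end{equation}
Second, since $\nu_H(\psi)\geq 0$ for every $H$, on any log resolution we
have
\begin{equation}\label{eq_min}
\min\{\lct_\psi(\fra),\lct^*(\fra)\}
=\min\Big\{\min_{E\text{ vertical}}r_E(\psi,\fra),\ \lct^*(\fra)\Big\}.
\end{equation}

We will approximate horizontal components by vertical divisors, as in
\cite[\S 2]{dFM}. A horizontal component $H$ meets some vertical component
$E$. Fix a component of $E\cap H$. Blowing it up, and then repeatedly
blowing up the intersection of the last exceptional divisor with the
strict transform of $H$, we obtain vertical divisors $E_1,E_2,\ldots$. The
valuation $\ord_{E_j}$ is monomial, with weight $1$ on the equation of $E$
and weight $j$ on that of $H$. In particular,
\begin{equation}\label{eq_Ej}
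\begin{gathered}
A(E_j)=A(E)+jA(H),\qquad \ord_{E_j}(\frm)=\ord_E(\frm),\\
\ord_{E_j}(\fra)=\ord_E(\fra)+j\ord_H(\fra).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop_trunc}
Suppose that $\psi$ is weakly isolated. Given $M$ and $\epsilon>0$, there
is $N_0$ such that
$$
\lct_\psi(\fra+\frm^N)\leq\lct^*(\fra)+\epsilon
$$
for all $N\geq N_0$ and all ideals $\fra$ of complexity $\leq M$.
\end{proposition}

\begin{proof}
We may assume that $\lct^*(\fra)$ is finite. Take a log resolution showing
that the complexity is $\leq M$, and a horizontal component $H$ computing
$\lct^*(\fra)$. Note that $\lct^*(\fra)\leq M$. Given $p$, choose $k$ with
$\frm^k\subseteq\frq_p$. By (\ref{eq_approx}) and (\ref{eq_Ej}) we have
$\nu_{E_j}(\psi)\leq(A(E_j)+kM)/p$. If $N\geq jM$, then
$\ord_{E_j}(\fra+\frm^N)\geq j\ord_H(\fra)$, and
Proposition~\ref{prop_formula} gives
$$
\lct_\psi(\fra+\frm^N)\leq
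\Big(1+\frac1p\Big)\Big(\lct^*(\fra)+\frac Mj\Big)+\frac{kM}{pj}.
$$
We now choose $p$ large and then $j$ large. These choices depend only on
$\psi$, $M$ and $\epsilon$.
\end{proof}

\section{Multiplier ideals under perturbations of high order}

In this section all multiplier ideals are stalks at the origin. Thus
$\cJ(\fra_1^{\lambda_1}\cdots\fra_k^{\lambda_k})$ consists of those
$g\in\cO$ for which $|g|^2\prod_i|\fra_i|^{-2\lambda_i}$ is integrable
near $0$. For ideals generated by polynomials, this is the extension to
$\cO$ of the algebraic multiplier ideal (see \cite[\S 9.3.D]{Laz}). For
nonzero ideals of this kind, the summation formula
\cite[Corollary~2]{JM} states that
\begin{equation}\label{eq_sum}
\cJ\big((\fra_1+\fra_2)^\lambda\fra_3^\beta\big)
=\sum_{0\leq\mu\leq\lambda}
\cJ\big(\fra_1^{\lambda-\mu}\fra_2^{\mu}\fra_3^\beta\big)
\end{equation}
for all real $\lambda,\beta>0$. We use it only for ideals that contain a
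power of $\frm$. Clearing denominators, we may replace $\fra_3^\beta$ by a
product of ideals with nonnegative rational exponents.

Let $M\geq 2$ be an integer. We say that an ideal $\frq\subseteq\cO$ is
\emph{$M$-slow} if it contains a power of $\frm$ and there is a constant
$C$ such that
$$
|\frq|(x')\leq C\,|\frq|(x)\quad\text{whenever $x$ is near $0$ and }
|x'-x|\leq|x|^M.
$$
The following proposition is the main step towards
Theorem~\ref{thm_semi}.

\begin{proposition}\label{prop_persist}
Let $\fra$ have complexity $\leq M$, let $N\geq nM^2$, and let $\frb$ be an
$\frm$-primary ideal with $\frb+\frm^N=\fra+\frm^N$. If $\frq$ is
$M$-slow, $\theta\geq0$ is rational, and
$0<\epsilon<\lambda<\lct^*(\fra)$, then
$$
\cJ(\fra^\lambda\frq^\theta)\subseteq\cJ(\frb^{\lambda-\epsilon}\frq^\theta).
$$
\end{proposition}

We begin by showing that truncation does not change the multiplier ideals
of $\fra$ itself.

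\begin{lemma}\label{lem_stable}
Let $\fra$, $\frq$, $\theta$ and $\lambda$ be as in the proposition. For
all $d\geq nM^2-1$ and all $s\geq 0$ we have
$$
\cJ\big((\fra+\frm^d)^\lambda\frm^s\frq^\theta\big)
=\cJ\big(\fra^\lambda\frm^s\frq^\theta\big).
$$
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $g$ lie in the left-hand side, and
let $\pi$ be a log resolution showing that the complexity is $\leq M$. We
need to prove that
$$
\Phi:=\big(|g|^2|\fra|^{-2\lambda}|x|^{-2s}|\frq|^{-2\theta}\big)\circ\pi
\cdot|\Jac\pi|^2
$$
is integrable on a small polydisc $P$ around any point of $\pi^{-1}(0)$.
Choose coordinates such that the vertical components through this point
are given by $u_1,\ldots,u_k$ and the horizontal ones by
$h_1,\ldots,h_r$. Here $k\geq 1$, hence $r\leq n-1$. We take $P$
relatively compact in the chart, with radii $<1$. Up to factors bounded
above and below, on $P$ we have
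$$
|x|\asymp\rho:=\prod_i|u_i|^{m_i}\quad\text{and}\quad
|\fra|\asymp\prod_i|u_i|^{a_i}\prod_j|h_j|^{b_j},
$$
with $m_i\geq 1$ and $a_i,b_j\leq M$.

Put $\sigma=\delta\rho^M$ for a small constant $\delta>0$. This function
does not depend on the $h_j$. For $0\leq j\leq r$ let
$$
\Omega_j=\{y\in P\mid |h_l|\geq\sigma\text{ for all }l>j\},
$$
so that $\Omega_r=P$. On $\Omega_0$, the function $|\fra|$ is bounded
below by a positive multiple of $\rho^{M+(n-1)M^2}$. Since
$M+(n-1)M^2\leq d$, we have $|\fra+\frm^d|\asymp|\fra|$ on $\Omega_0$.
Therefore $\Phi$ is integrable on $\Omega_0$.

To pass from $\Omega_{j-1}$ to $\Omega_j$, fix all coordinates other than
$h_j$ and consider the disc $|h_j|<2\sigma$. For small $\delta$ this disc
lies in $P$. Moreover, since $\pi$ is Lipschitz on $P$, for small $\delta$
the images $x$ and $x'$ of any two of its points satisfy
$|x'-x|\leq|x|^M$. As $\frq$ is $M$-slow, $\Phi$ is comparable on the disc
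to a constant multiple of $|g\circ\pi|^2|h_j|^{-2\beta}$, uniformly in the
fixed coordinates. Here
$$
\beta=\lambda b_j-A(H_j)+1<1,\qquad H_j=(h_j=0),
$$
where the inequality holds because $\lambda<\lct^*(\fra)$. The mean of
$|g\circ\pi|^2$ on a circle centered at $h_j=0$ is a nondecreasing
function of the radius. Hence
$$
\int_{|h_j|<\sigma}|g\circ\pi|^2|h_j|^{-2\beta}\leq
\frac{1}{2^{2-2\beta}-1}
\int_{\sigma\leq|h_j|<2\sigma}|g\circ\pi|^2|h_j|^{-2\beta}.
$$
Integrating over the other coordinates, we get
$\int_{\Omega_j}\Phi\leq C\int_{\Omega_{j-1}}\Phi$ for some constant $C$.
The lemma follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_persist}]
After decreasing $\epsilon$, we may assume that it is rational. Put
$$
I=\cJ(\frb^{\lambda-\epsilon}\frq^\theta)\quad\text{and}\quad
F^s=\cJ(\fra^\lambda\frm^s\frq^\theta)
$$
for rational $s\geq 0$. Since $\fra\subseteq\frb+\frm^N$, formula
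(\ref{eq_sum}) gives
$$
F^s\subseteq\cJ\big((\frb+\frm^N)^\lambda\frm^s\frq^\theta\big)
=\sum_{0\leq\mu\leq\lambda}
\cJ\big(\frb^{\lambda-\mu}\frm^{s+N\mu}\frq^\theta\big).
$$
The terms with $\mu\leq\epsilon$ are contained in $I$. Suppose that
$\mu>\epsilon$. Both $\frb$ and $\frm^{N-1}$ lie in $\fra+\frm^{N-1}$,
hence
$$
\cJ\big(\frb^{\lambda-\mu}(\frm^{N-1})^\mu\frm^{s+\mu}\frq^\theta\big)
\subseteq
\cJ\big((\fra+\frm^{N-1})^\lambda\frm^{s+\epsilon}\frq^\theta\big)
=F^{s+\epsilon},
$$
where the equality is Lemma~\ref{lem_stable} for $d=N-1$.

We have shown that $F^s\subseteq I+F^{s+\epsilon}$. It follows that
$F^0\subseteq I+F^{j\epsilon}$ for every $j\geq 1$. On the other hand,
$F^s\subseteq\cJ(\frm^s)=\frm^{\lfloor s\rfloor-n+1}$ for $s\geq n$, and
$I$ contains a power of $\frm$. Thus $F^0\subseteq I$.
\end{proof}

Every ideal can be made slow without changing its orders along divisors of
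small log discrepancy.

\begin{lemma}\label{lem_slow}
Every nonzero ideal $\frq$ is contained in an $M$-slow ideal $\frq'$ such
that $\ord_E(\frq')=\ord_E(\frq)$ for all vertical $E$ with $A(E)\leq M$.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_k$ be nonzero generators of $\frq$, let
$d=\ord_0(g_1)$, and put
$$
\frq'=\sum_i\sum_{|\alpha|\leq d}\frm^{M|\alpha|}\cdot\partial^\alpha g_i.
$$
Some derivative of order $d$ of $g_1$ is a unit, so
$\frm^{Md}\subseteq\frq'$. We have
$|\frq'|\asymp Q:=\sum_{i,\alpha}|x|^{M|\alpha|}|\partial^\alpha g_i|$. If
$x$ is near $0$ and $|x'-x|\leq|x|^M$, then $|x'|\leq 2|x|$, and Taylor's
formula gives
$$
|x|^{M|\alpha|}|\partial^\alpha g_i(x')|\leq
C\sum_{|\gamma|\leq d}|x|^{M|\gamma|}|\partial^\gamma g_i(x)|
+C|x|^{M(d+1)}\leq C'Q(x)
$$
for $|\alpha|\leq d$. Hence $\frq'$ is $M$-slow.

By Cramer's rule, each $\partial/\partial x_l$ lifts to a meromorphic
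vector field with a pole of order $\leq A(E)-1$ along $E$. Therefore
$\ord_E(\partial^\alpha g)\geq\ord_E(g)-|\alpha|A(E)$. If $E$ is vertical
and $A(E)\leq M$, this loss is compensated by the factor
$\frm^{M|\alpha|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_semi}]
Note that $\frb\neq0$, since $\fra\not\subseteq\frm^N$. Fix a log
resolution $\pi$ showing that $\fra$ has complexity $\leq M$, and a
positive number $\lambda<\min\{\lct_\psi(\fra),\lct^*(\fra)\}$. By
(\ref{eq_approx}), there is $p\geq 2$ such that
$$
A(E)+\tfrac1p\ord_E(\frq_p)>\lambda\ord_E(\fra)
$$
for every vertical component $E$ of $\pi$. Let $\frq\supseteq\frq_p$ be
the $M$-slow ideal given by Lemma~\ref{lem_slow}, and put
$\chi=\frac1p\log|\frq|$. This is a weakly isolated weight, with
$\psi\leq\chi+O(1)$. By (\ref{eq_min}) we have $\lct_\chi(\fra)>\lambda$.

Let $\theta=1-\frac1p$. The integrability of $e^{2\chi}|\fra|^{-2\lambda}$
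means that $\frq\subseteq\cJ(\fra^\lambda\frq^\theta)$. For $k\geq N$,
Proposition~\ref{prop_persist} applies to $\frb+\frm^k$ and gives
$\frq\subseteq\cJ((\frb+\frm^k)^{\lambda-\epsilon}\frq^\theta)$ for all
small $\epsilon>0$. In other words,
$$
\lct_\chi(\frb+\frm^k)\geq\lambda\quad\text{for all }k\geq N.
$$
For a vertical divisor $F$ we have $\ord_F(\frb+\frm^k)=\ord_F(\frb)$ when
$k\gg 0$, hence $r_F(\chi,\frb)\geq\lambda$. Furthermore,
Proposition~\ref{prop_trunc} applied to $\chi$ and $\frb$ gives
$\lct^*(\frb)\geq\lambda$. We conclude from (\ref{eq_min}) that
$\lct_\psi(\frb)\geq\lct_\chi(\frb)\geq\lambda$.
\end{proof}

\section{Sequences of weighted thresholds}

Theorem~\ref{thm_semi} is useful for an ideal that is very close to one of
small complexity. The next proposition produces such approximations along
a subsequence of any sequence of ideals of bounded order. It is essential
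that $M$ does not depend on $N$.

\begin{proposition}\label{prop_family}
Let $(\fra_i)_{i\in\NN}$ be nonzero ideals contained in $\frm$, with
$\ord_0(\fra_i)$ bounded. There is an integer $M$ with the following
property. For every $N$ there are an infinite set $\Lambda\subseteq\NN$
and, for $i\in\Lambda$, ideals $\fra_i'\subseteq\frm$ with log resolutions
$\pi_i$ of $\fra'_i\cdot\frm$, such that:
\begin{enumerate}
\item[i)] $\fra_i'+\frm^N=\fra_i+\frm^N$.
\item[ii)] $\pi_i$ shows that $\fra_i'$ has complexity $\leq M$.
\item[iii)] The $\pi_i$ have the same number of vertical components. These
can be labeled $E_{i,1},\ldots,E_{i,e}$ so that, for every weight $\psi$
and every $j$, the set $\{r_{E_{i,j}}(\psi,\fra_i')\mid i\in\Lambda\}$
satisfies the ACC.
\end{enumerate}
\end{proposition}

We first show that a formal ideal can be approximated together with its
resolution. Let $K$ be an algebraically closed field of characteristic
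zero, let $R$ be the henselization of $K[x_1,\ldots,x_n]$ at the origin,
and let $\widehat R=K[[x_1,\ldots,x_n]]$. In all these rings we write
$\frm$ for the ideal generated by the variables. Consider a nonzero ideal
$\widetilde\fra\subseteq\frm$ of $\widehat R$. By \cite{Hir}, there is a
projective log resolution $Y\to\Spec\widehat R$ of
$\widetilde\fra\cdot\frm$. If $I_1,\ldots,I_l$ are the ideals of its
components $D_1,\ldots,D_l$, then
\begin{equation}\label{eq_data}
\widetilde\fra\,\cO_Y=\prod_jI_j^{a_j},\qquad
\frm\,\cO_Y=\prod_jI_j^{m_j},\qquad
\Fitt_0(\Omega_{Y/\widehat R})=\prod_jI_j^{k_j}
\end{equation}
for suitable nonnegative integers $a_j$, $m_j$ and $k_j$.

\begin{lemma}\label{lem_artin}
For every $N$ there is an ideal $\fra'\subseteq R$, congruent to
$\widetilde\fra$ modulo $\frm^N$, such that $\fra'\cdot\frm$ has a
projective log resolution with the same integers $a_j$, $m_j$, $k_j$.
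\end{lemma}

\begin{proof}
Choose $s$ generators of $\widetilde\fra$, an embedding
$Y\subseteq\PP^r_{\widehat R}$, and a nonzero $h\in\widehat R$ such that
$Y\to\Spec\widehat R$ is an isomorphism where $h\neq 0$. We may assume
that $N\geq 2$ and $h\notin\frm^N$. Being regular of codimension $r$, the
subscheme $Y$ is locally defined by $r$ equations.

For an $R$-algebra $S$, let $\cF(S)$ be the set of the following data:
elements $f'_1,\ldots,f'_s,h'$ of $S$, a closed subscheme
$Y'\subseteq\PP^r_S$ locally defined by $r$ equations, and closed
subschemes $D'_1,\ldots,D'_l$ of $Y'$, each locally defined by one
equation. We require that $Y'\to\Spec S$ be an isomorphism where
$h'\neq0$, and that the analogues of (\ref{eq_data}) hold, with
$(f'_1,\ldots,f'_s)$ in place of $\widetilde\fra$. These conditions are
preserved by base change, and the functor $\cF$ commutes with filtered
colimits by \cite[\S 8]{EGA}. For such a functor, Artin's theorem
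\cite[Theorem~1.12]{Artin} says that every element of $\cF(\widehat R)$
has the same image in $\cF(R/\frm^N)$ as some element of $\cF(R)$. We
apply it to the given data, and put $\fra'=(f'_1,\ldots,f'_s)$.

It remains to check that the resulting $Y'$ is a log resolution. Every
closed point $y$ of $Y'$ lies in the closed fiber, which is also the
closed fiber of $Y$. Since $N\geq2$, the two schemes have the same
cotangent space at $y$, of dimension $n$. We also have
$\dim\cO_{Y',y}\geq(n+r)-r=n$. Hence $Y'$ is regular. The equations of
$D_j$ and $D'_j$ span the same subspace of this cotangent space, so the
$D'_j$ are regular divisors with simple normal crossings.

The schemes $Y$ and $D_j$ are connected and proper over a complete local
ring, so their closed fibers are connected. Hence $Y'$ and the $D'_j$ are
connected, and therefore integral. Finally, $h'\neq 0$, so
$Y'\to\Spec R$ is birational.
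\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_family}]
We start with the construction in \cite[\S 4]{dFM}. Fix a non-principal
ultrafilter on $\NN$, and let ``almost all'' refer to it. The ultrapower
$K$ of $\CC$ is an algebraically closed field. For each $d$, the
ultraproduct of the subspaces $(\fra_i+\frm^d)/\frm^d$ is an ideal $V_d$
of $K[x]/\frm^d$, and $V_{d+1}$ maps onto $V_d$. Thus
$\widetilde\fra=\varprojlim V_d$ is a proper ideal of $\widehat R$ whose
image modulo $\frm^d$ is $V_d$. It is nonzero because the orders of the
$\fra_i$ are bounded. Choose a resolution as in (\ref{eq_data}), and let
$M$ be the maximum of all the $a_j$, $m_j$ and $k_j+1$.

Given $N$, take $\fra'$ and its resolution from Lemma~\ref{lem_artin}.
They are defined on an affine \'etale neighborhood of the origin of
$\AAA^n_K$. After shrinking it, we may assume that it has a single point
over the origin and that we have a log resolution over all of it. These
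data descend to a finitely generated $\CC$-subalgebra $B\subseteq K$. Put
$T=\Spec B$. After localizing $B$, we obtain:
\begin{itemize}
\item an \'etale morphism $\cU\to\AAA^n\times T$ that is an isomorphism
over $\{0\}\times T$, and an ideal on $\cU$;
\item a projective morphism $\cY\to\cU$, with $\cY$ smooth over $T$, and
divisors $\cE_j$ on $\cY$ with relative simple normal crossings over $T$.
\end{itemize}
We may assume that these give a log resolution, with the integers $a_j$,
$m_j$, $k_j$, on every fiber over $T$. We may also assume that each
$\cE_j$ with $m_j>0$ has irreducible fibers $\cE_{j,\tau}$. For
$\tau\in T(\CC)$, the \'etale map identifies the analytic germ of
$\cU_\tau$ with $(\CC^n,0)$. We thus get an ideal
$\fra'_\tau\subseteq\cO$ of complexity $\leq M$. The vertical components
of its resolution are the $\cE_{j,\tau}$ with $m_j>0$.

Represent generators of $B$ by sequences of complex numbers. Their
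finitely many defining relations hold for almost all $i$, so we get points
$\tau_i\in T(\CC)$ such that every $b\in B$ is the class of the sequence
$(b(\tau_i))_i$. The Taylor coefficients of the generators $f'_k$ of
$\fra'$ lie in $B$, and the finitely many vectors $x^\alpha f'_k$ with
$|\alpha|<N$ span $V_N$. By \L o\'s's theorem, their specializations at
$\tau_i$ span $(\fra_i+\frm^N)/\frm^N$ for almost all $i$. Let $\Lambda$
be the set of these $i$, and put $\fra'_i=\fra'_{\tau_i}$. Then i) and ii)
hold.

For iii), fix $j$ with $m_j>0$ and write $E_\tau=\cE_{j,\tau}$. We claim
that for $g\in\cO$ and $k\in\NN$, the set of $\tau$ with
$\ord_{E_\tau}(g)\geq k$ is Zariski closed. The condition depends only on
$g$ modulo $\frm^k$, so we may assume that $g$ is a polynomial. The points
of $\cE_j$ at which the restriction of $g$ to the fiber of $\cY\to T$ has
multiplicity $<k$ form an open set. Its image in $T$ is open, and it is
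the complement of our set. This proves the claim.

For every real $\gamma$, it follows from (\ref{eq_approx}) that
$$
T_\gamma:=\{\tau\mid\nu_{E_\tau}(\psi)\geq\gamma\}
=\bigcap_{p\geq1}\{\tau\mid\ord_{E_\tau}(\frq_p)\geq p\gamma-k_j-1\}.
$$
Hence $T_\gamma$ is Zariski closed. A strictly increasing sequence of
values $\nu_{E_\tau}(\psi)$ would give a strictly decreasing sequence of
closed subsets of $T$, which is impossible. Since $A(E_\tau)$ and
$\ord_{E_\tau}(\fra'_\tau)$ do not depend on $\tau$, we get iii).
\end{proof}

We can now say how the chain condition can fail, for an arbitrary weight.

\begin{corollary}\label{cor_failure}
Suppose that $c$ is the limit of a strictly increasing sequence in
$\cT_n(\psi)$. Then there are $M$ and $c'\in(0,c)$ with the following
property. For every $\lambda<c$ and every $N\geq nM^2$, there is an ideal
$\fra$ of complexity $\leq M$ such that
$$
\lct^*(\fra)\leq c'\quad\text{and}\quad\lct_\psi(\fra+\frm^N)\geq\lambda.
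$$
\end{corollary}

\begin{proof}
Let $c_i=\lct_\psi(\fra_i)$ be the given sequence. By (\ref{eq_bound}), the
limit $c$ is finite and the orders $\ord_0(\fra_i)$ are bounded. Let $M$
be given by Proposition~\ref{prop_family}. Choose $c'\in(0,c)$ such that
$(c',c)$ contains no fraction $a/b$ with $1\leq a,b\leq M$.

Given $N\geq nM^2$, take $\Lambda$, $\fra'_i$ and $E_{i,j}$ as in that
proposition. Since $\ord_{E_{i,j}}(\fra'_i)\leq M<N$, the ideals $\fra_i$
and $\fra_i'$ have the same order along $E_{i,j}$. Therefore
$r_{E_{i,j}}(\psi,\fra'_i)\geq c_i$. By iii), after passing to an infinite
subset of $\Lambda$, we may assume that for each $j$ these numbers form a
nonincreasing sequence in $i$. As $c_i\to c$, it follows that
$$
r_{E_{i,j}}(\psi,\fra'_i)\geq c\quad\text{for all $i\in\Lambda$ and all }j.
$$
Theorem~\ref{thm_semi} and (\ref{eq_min}) now give
$c_i\geq\min\{c,\lct^*(\fra'_i)\}$. Since $c_i<c$, we get
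$\lct^*(\fra'_i)<c$, hence $\lct^*(\fra'_i)\leq c'$. Finally,
$$
\lct_\psi(\fra'_i+\frm^N)=\lct_\psi(\fra_i+\frm^N)\geq c_i,
$$
so we may take $\fra=\fra'_i$ for any large $i\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_acc}]
Suppose that the ACC fails, and take $c$, $c'$ and $M$ as in
Corollary~\ref{cor_failure}. Fix $\lambda\in(c',c)$. For $N\gg0$, the
ideal given by the corollary contradicts Proposition~\ref{prop_trunc},
applied with $\epsilon=(\lambda-c')/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_accum}]
The ideals $\frm^k$ show that $0$ is an accumulation point. Let
$c\in\cT_{n-1}$ be the threshold of an ideal in the variables
$x_1,\ldots,x_{n-1}$, and let $\fra$ be its extension to $\cO$. Then
$\lct^*(\fra)=c$. Since $\psi$ is bounded above, Fubini's theorem gives
$$
\lct_\psi(\fra)\geq c\quad\text{and}\quad
\lct_\psi(\fra+(x_n^k))\geq c+\tfrac1k.
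$$
Both thresholds are at most $\lct_\psi(\fra+\frm^k)$, which tends to $c$
by Proposition~\ref{prop_trunc}. Thus $c$ lies in $\cT_n(\psi)$ and is an
accumulation point of this set.

It remains to show that every accumulation point $c>0$ lies in
$\cT_{n-1}$. By Theorem~\ref{thm_acc}, $c$ is the limit of a strictly
decreasing sequence $c_i=\lct_\psi(\fra_i)$. The orders of the $\fra_i$
are bounded by (\ref{eq_bound}), and we take $M$ from
Proposition~\ref{prop_family}. The set
$$
\Sigma=\{(a+tk)/b\mid a,b,k\text{ integers},\ 1\leq a,b\leq M,\ k\geq0\}
$$
has finitely many elements in each bounded interval. Choose $\epsilon>0$
such that $\Sigma\cap[c-\epsilon,c+\epsilon]\subseteq\{c\}$, and then
$N\geq nM^2$ large enough for Proposition~\ref{prop_trunc}. There are an
index $i$ with $c_i<c+\epsilon$ and an ideal $\fra$ of complexity $\leq M$
with $\fra+\frm^N=\fra_i+\frm^N$.

Let $\pi$ be the corresponding resolution. For each vertical component $E$
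we have $r_E(\psi,\fra)\in\Sigma$ and
$r_E(\psi,\fra)=r_E(\psi,\fra_i)\geq c_i>c$. Hence
$r_E(\psi,\fra)>c+\epsilon>c_i$. By Theorem~\ref{thm_semi} and
(\ref{eq_min}), this forces $\lct^*(\fra)\leq c_i$. On the other hand,
$$
c_i\leq\lct_\psi(\fra+\frm^N)\leq\lct^*(\fra)+\epsilon.
$$
Thus $\lct^*(\fra)$ lies in $\Sigma\cap[c-\epsilon,c+\epsilon]$, and
therefore equals $c$.

Let $H$ be a horizontal component computing $\lct^*(\fra)$. Some
coordinate, say $x_1$, is nonconstant on $H$. By Sard's theorem, there are
points $z\in\pi(H)$ arbitrarily close to $0$ such that $z_1$ is a nonzero
regular value of $x_1\circ\pi$ on the resolution and on every intersection
of components. Over the hyperplane $(x_1=z_1)$, the map $\pi$ restricts to
a log resolution with the same discrepancies and orders of vanishing. The
components that meet $\pi^{-1}(z)$ are horizontal, and $H$ is one of them.
Hence the restriction of $\fra$ to this hyperplane has log canonical
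threshold $c$ at $z$, and $c\in\cT_{n-1}$.
\end{proof}

\section{Weights with singularities along curves}

If $\psi$ is not weakly isolated, then $\lct_\psi(\fra)$ can exceed
$\lct^*(\fra)$. A change of coordinates of high order removes the excess,
and the truncations of the new ideal fill in the gap.

\begin{proposition}\label{prop_fill}
Let $\psi$ be any weight, and let $N\geq 2$. If
$$
\lct^*(\fra)<\lambda\leq\lct_\psi(\fra+\frm^N),
$$
then $\cT_n(\psi)$ meets the interval $[\lambda,(1+\frac1N)\lambda]$.
\end{proposition}

\begin{proof}
Let $\pi$ be a log resolution of $\fra\cdot\frm$, let $H$ be a horizontal
component computing $\lct^*(\fra)$, and let $E$ and $E_j$ be as in
(\ref{eq_Ej}). Choose a holomorphic arc in $H$ that passes through a point
of $E\cap H$ and is not contained in $\pi^{-1}(0)$. Its image is a
nonconstant arc $\gamma$ at the origin, and we may assume that its first
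coordinate $\gamma_1$ is not identically zero. For $v\in\CC^n$, consider
the germ of automorphism $\phi_v(x)=x+x_1^Nv$.

For each $p$ choose a nonzero $g_p\in\frq_p$. The Taylor coefficients in
$z$ of $g_p(\phi_v(\gamma(z)))$ are polynomials in $v$. They are not all
zero, since for small $z\neq0$ the map $v\mapsto\phi_v(\gamma(z))$ is
open. As $\CC^n$ is not a countable union of proper algebraic subsets, we
can fix $\phi=\phi_v$ such that none of the functions
$g_p\circ\phi\circ\pi$ vanishes identically on $H$. Then for each $p$ the
orders $\ord_{E_j}(g_p\circ\phi)$ are bounded independently of $j$. Put
$\psi'=\psi\circ\phi$. By (\ref{eq_approx}) for $\psi'$ and
(\ref{eq_Ej}), we have $\limsup_j\nu_{E_j}(\psi')/j\leq A(H)/p$ for every
$p$. Therefore
\begin{equation}\label{eq_limit}
\lim_{j\to\infty}r_{E_j}(\psi',\fra)=\lct^*(\fra)<\lambda.
\end{equation}

For $k\geq N$ let $d_k=\lct_{\psi'}(\fra+\frm^k)$. This is a nonincreasing
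sequence in $\cT_n(\psi')=\cT_n(\psi)$. Since $\phi$ acts trivially on
$\cO/\frm^N$, we have $d_N=\lct_\psi(\fra+\frm^N)\geq\lambda$. By
(\ref{eq_limit}), we have $d_k<\lambda$ for $k\gg0$. Every divisor $F$
satisfies
$$
\ord_F(\fra+\frm^{k+1})\leq\tfrac{k+1}{k}\ord_F(\fra+\frm^k),
$$
so Proposition~\ref{prop_formula} gives $d_k\leq(1+\frac1k)d_{k+1}$. The
last $d_k$ that is $\geq\lambda$ thus lies in the required interval.
\end{proof}

The following lemma lets us pass from ideals to functions.

\begin{lemma}\label{lem_principal}
For every integer $k\geq b_\psi$ we have
$\frac1k\cdot\cT_n(\psi)\subseteq\cHT_n(\psi)$.
\end{lemma}

\begin{proof}
Let $\pi$ be a log resolution of $\fra\cdot\frm$, and let $f$ be a general
linear combination of generators of $\fra^k$. By Bertini's theorem, $\pi$
is also a log resolution of $f\cdot\frm$. We have
$\ord_E(f)=k\ord_E(\fra)$ for the old components $E$, while the new
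components $D$ satisfy $\ord_D(f)=1$, and hence $r_D(\psi,f)\geq1$. Since
$\lct_\psi(\fra)/k\leq1$ by (\ref{eq_bound}),
Proposition~\ref{prop_formula} gives $\lct_\psi(f)=\lct_\psi(\fra)/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_dich}]
Suppose that $\cT_n(\psi)$ does not satisfy the ACC, and take $c$ and $c'$
as in Corollary~\ref{cor_failure}. For every $\lambda\in(c',c)$ and every
large $N$, that corollary provides an ideal to which
Proposition~\ref{prop_fill} applies. Hence $\cT_n(\psi)$ is dense in
$(c',c)$, and i) follows from Lemma~\ref{lem_principal}.

For ii), let $\fra$ be the ideal of $C$. The curve is smooth away from the
origin, so $\lct^*(\fra)=n-1$. Choose $p$ with $p\,\nu(\psi,C)\geq n$. By
Skoda's theorem we have $\frq_p\subseteq\fra$, and (\ref{eq_approx}) gives
$\nu_E(\psi)\geq\frac1p\ord_E(\fra)$ for every $E$. Writing $\lct(\fra)$
for the unweighted threshold at the origin, we obtain
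$$
\lct_{t\psi}(\fra)\geq\lct(\fra)+\frac tp.
$$
The right-hand side exceeds $n-1$ for $t\gg0$. If $C$ is smooth, then
$\lct(\fra)=n-1$, so this holds for all $t>0$. For such $t$,
Proposition~\ref{prop_fill} applies to the weight $t\psi$, for every
$N\geq2$ and every $\lambda$ in the interval
$(n-1,\lct_{t\psi}(\fra))$. Thus $\cT_n(t\psi)$ is dense in this interval,
and we conclude by Lemma~\ref{lem_principal}.
\end{proof}

\begin{thebibliography}{dFEM}

\bibitem[Art]{Artin}
M.~Artin, Algebraic approximation of structures over complete local rings,
\emph{Publ. Math. IH\'ES} \textbf{36} (1969), 23--58.

\bibitem[BFJ]{BFJ}
S.~Boucksom, C.~Favre and M.~Jonsson, Valuations and plurisubharmonic
singularities, \emph{Publ. Res. Inst. Math. Sci.} \textbf{44} (2008),
449--494.

\bibitem[dFEM]{dFEM}
T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, Shokurov's ACC conjecture for
log canonical thresholds on smooth varieties, \emph{Duke Math. J.}
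\textbf{152} (2010), 93--114.

\bibitem[dFM]{dFM}
T.~de Fernex and M.~Musta\c{t}\u{a}, Limits of log canonical thresholds,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{42} (2009), 491--515.

\bibitem[Dem]{Dem}
J.-P.~Demailly, \emph{Analytic methods in algebraic geometry},
International Press, 2012.

\bibitem[EGA]{EGA}
A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV,
troisi\`eme partie, \emph{Publ. Math. IH\'ES} \textbf{28} (1966).

\bibitem[ELSV]{ELSV}
L.~Ein, R.~Lazarsfeld, K.~E.~Smith and D.~Varolin, Jumping coefficients of
multiplier ideals, \emph{Duke Math. J.} \textbf{123} (2004), 469--506.

\bibitem[HMX]{HMX}
C.~D.~Hacon, J.~McKernan and C.~Xu, ACC for log canonical thresholds,
\emph{Ann. of Math.} \textbf{180} (2014), 523--571.

\bibitem[Hie]{Hiep}
Pham Hoang Hiep, The weighted log canonical threshold, arXiv:1401.4833.

\bibitem[Hir]{Hir}
H.~Hironaka, Resolution of singularities of an algebraic variety over a
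field of characteristic zero I, II, \emph{Ann. of Math.} \textbf{79}
(1964), 109--326.

\bibitem[HLT]{HLT}
N.~X.~Hong, T.~V.~Long and P.~N.~T.~Trang, ACC conjecture for weighted log
canonical thresholds in dimension two (cited from memory, for attribution
only; not used in the proofs).

\bibitem[JM]{JM}
S.-Y.~Jow and E.~Miller, Multiplier ideals of sums via cellular
resolutions, \emph{Math. Res. Lett.} \textbf{15} (2008), 359--373;
arXiv:math/0703299.

\bibitem[Kol]{Kollar}
J.~Koll\'ar, Which powers of holomorphic functions are integrable?,
arXiv:0805.0756.

\bibitem[Laz]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Mus]{Mus}
M.~Musta\c{t}\u{a}, The multiplier ideals of a sum of ideals,
\emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 205--217.

\bibitem[Tak]{Takagi}
S.~Takagi, Formulas for multiplier ideals on singular varieties,
\emph{Amer. J. Math.} \textbf{128} (2006), 1345--1362.

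\end{thebibliography}

\end{document}
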